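\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Stable maxima are periodic]{Joint spectral radius of complex $2\times2$ matrices:\\ stable maxima are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{AMS Classif.} Primary 15A60; Secondary 37H15, 31A05, 47D03}
\thanks{\textit{Key words and phrases:} joint spectral radius, Berger--Wang formula, finiteness conjecture, maximizing measure, subharmonic function}

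\begin{abstract}
It is proved that a non-periodic ergodic measure can realize the joint spectral radius $\rho$ only on a null set of $k$-tuples of complex $2\times2$ matrices. It follows that if $\log\rho$ is pluriharmonic in a domain, then a single finite product attains the supremum in the Berger--Wang formula throughout this domain. No positivity, hyperbolicity or separation is assumed. The proofs combine potential theory with a geometric inequality, which also shows that $\rho$ has no local minima on $SL_2(\C)^k$ other than the global ones.
\end{abstract}
\maketitle

\section{Introduction}

For a tuple $A=(A_1,\dots,A_k)$ of matrices and a word $w=i_1\dots i_n$ of length $|w|=n$, put $A_w=A_{i_n}\cdots A_{i_1}$. The fastest growth of such products is measured by the \textit{joint spectral radius} (JSR) of Rota and Strang \cite{RS},
\[
\rho(A)=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}.
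\]
Berger and Wang \cite{BW} expressed it through ordinary spectral radii:
\begin{equation}\label{bw}
\rho(A)=\sup_w\rho(A_w)^{1/|w|}.
\end{equation}
Turovskii and Shulman \cite{ST,TS} found the forms that this identity takes for operators and for elements of normed algebras; see also \cite{MorBW}. They also determined the Banach algebras in which words of length one always suffice \cite[\S5]{TS}. Their main tool for this was the subharmonicity of the JSR. We apply the same tool to the question of when some finite word suffices.

If the supremum in (\ref{bw}) is attained, $A$ is said to have the \textit{finiteness property}. Lagarias and Wang \cite{LW} conjectured that every tuple has it. Bousch and Mairesse \cite{BM} refuted this with $2\times2$ matrices, and an explicit example is given in \cite{HMST}. What remains is the conjecture of Maesumi \cite[Conjecture 8]{Mae} that almost every tuple has the finiteness property. It has been verified in certain regions of the space of real $2\times2$ pairs, where the optimal products can be listed or are Sturmian \cite{PS,Las,Gao}. For Birkhoff averages typical periodicity is known in several senses \cite{Con,HKL}, but the proofs use infinitely many independent perturbations. A tuple of matrices has only finitely many.

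The supremum in (\ref{bw}) is always attained if words are replaced by shift-invariant measures $\mu$ on $\{1,\dots,k\}^{\Z}$, and spectral radii by Lyapunov exponents $\lambda(A,\mu)$; see \cite{Mor}. Thus the space of tuples is covered by the sets
\[
E_\mu=\{A:\lambda(A,\mu)=\log\rho(A)\},\qquad \mu\text{ ergodic}.
\]
If $\mu$ is \textit{periodic}, that is, carried by a periodic orbit, then all tuples in $E_\mu$ have the finiteness property. So Maesumi's conjecture could fail in two ways. One non-periodic measure could be optimal on a set of positive volume, as periodic measures often are. Or uncountably many null sets $E_\mu$ could together fill such a set. For real pairs, the sets $E_\mu$ with non-periodic $\mu$ are the subject of a question of Bochi and Laskawiec \cite[Question 5.4]{BL}.

We exclude the first possibility in the whole space $M_2(\C)^k$, for every $k$. Namely (Theorem \ref{main}),
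\begin{equation}\label{null}
\mes E_\mu=0\quad\text{for every non-periodic ergodic measure }\mu,
\end{equation}
where $\mes$ is the Lebesgue measure. Nothing is assumed about the combinatorics of $\mu$ or about the semigroup generated by the matrices.

The function $\log\rho$ is plurisubharmonic, and (\ref{null}) describes the places where it is pluriharmonic. If it is pluriharmonic in a domain $V$, then there is one word $w$ with
\begin{equation}\label{one}
\rho(A)=\rho(A_w)^{1/|w|}\quad\text{for all }A\in V
\end{equation}
(Corollary \ref{dom}). In particular, all counterexamples to the Lagarias--Wang conjecture in $M_2(\C)^k$ lie in the support of the current $dd^c\log\rho$. This parallels the theorems of DeMarco \cite{DeM} on rational maps and of Deroin and Dujardin \cite{DD} on random products, in which pluriharmonicity of a Lyapunov exponent characterizes stability.

The proof of (\ref{null}) starts from an inequality that Bochi and Rams \cite{BR} used for real matrices. Two optimal sequences determine a cross-ratio $h$, and optimality gives $\re h\ge0$. If the sequences share a block of length $n$, one expects $|h|$ to be about $e^{-2n\gamma}$, where $2\gamma$ is the gap between the Lyapunov exponents. Since $h$ depends holomorphically on the tuple, a change of $\gamma$ should then rotate $h$ out of the right half-plane.

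There are two obstacles. The gap might be locally constant. We rule this out in Section 3 by studying the inertia ellipsoid of an extremal norm. Also, different sequences might have equal, or exponentially close, invariant directions, and then $h$ would be much smaller than expected. In \cite{BR} this is forbidden by a non-overlapping hypothesis. In Section 4 we dispense with such hypotheses by continuing the tuple along a complex line to infinity, where it generates a Schottky group.

We do not prove Maesumi's conjecture itself, and the argument is specific to complex scalars and to dimension two. In the last section we show that in this setting the conjecture is equivalent to a statement about the function $\rho$ alone.

\section{Auxiliary results}

We fix $k\ge2$ and put $\M=M_2(\C)^k$. The Euclidean norm of a vector or a functional is $|\cdot|$, the corresponding operator norm is $\|\cdot\|$, and $[x,y]$ is the determinant of two vectors. The operator $y\mapsto\ell(y)x$ is written $x\otimes\ell$. Recall that $\|W^{-1}\|=\|W\|\ge1$ for $W\in SL_2(\C)$.

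Let $\sigma$ be the left shift on $\Sigma=\{1,\dots,k\}^{\Z}$. For $\omega\in\Sigma$ and $m\le n$ put $A_\omega[m,n)=A_{\omega_{n-1}}\cdots A_{\omega_m}$. Measures on $\Sigma$ are assumed to be $\sigma$-invariant probabilities. We set
\[
\lambda(A,\mu)=\lim_n\frac1n\int\log\|A_\omega[0,n)\|\,d\mu=\inf_n\frac1n\int\log\|A_\omega[0,n)\|\,d\mu ;
\]
any operator norm may be used here. The measure $\mu$ is \textit{maximizing} for $A$ if $\lambda(A,\mu)=\log\rho(A)$. An ergodic maximizing measure always exists \cite{Mor}.

Let $\G$ be the set of tuples of invertible matrices that have no common eigenvector and satisfy $|\det A_i|<\rho(A)^2$ for all $i$. It is open, since $\rho$ is continuous. Its complement is null, since the last inequality holds whenever the eigenvalues of $A_i$ have different moduli.

Let $A\in\G$ and $\rho(A)=1$. By irreducibility there is an \textit{extremal norm} $\nu$ on $\C^2$, that is, a norm in which all $A_i$ are contractions \cite{Bar,Els}. We denote its operator norm also by $\nu$, and its dual norm by $\nu^*$. A \textit{trajectory} over $\omega\in\Sigma$ is a sequence $(x_n,\ell_n)_{n\in\Z}$ of vectors and functionals such that
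\begin{equation}\label{traj}
\nu(x_n)=\nu^*(\ell_n)=\ell_n(x_n)=1,\qquad x_{n+1}=A_{\omega_n}x_n,\qquad \ell_n=\ell_{n+1}A_{\omega_n}.
\end{equation}
Finite trajectories are defined in the same way. The set $X_A$ of those $\omega$ over which a trajectory exists is compact and invariant. For an arbitrary $A\in\G$ these notions refer to $A/\rho(A)$.

Let $X\subset\Sigma$ be compact and invariant, and let $B$ be a tuple of invertible matrices. A \textit{dominating projection} for $B$ over $X$ is a continuous map $P$ from $X$ to the rank one projections such that $B_{\omega_0}P(\omega)=P(\sigma\omega)B_{\omega_0}$ and
\begin{equation}\label{domin}
\|B_\omega[0,n)(I-P(\omega))\|\le C\theta^n\|B_\omega[0,n)P(\omega)\|
\end{equation}
for some $C$ and $\theta<1$. There is at most one such map. Indeed, $\ker P(\omega)$ consists of the vectors $y$ with $|B_\omega[0,n)y|=o(\|B_\omega[0,n)\|)$, and the range is described in the same way by $B_\omega[-n,0)^{-1}$.

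The next two lemmas are essentially known, the first from \cite{Mor,BR} and the second from \cite{Ru}. We prove them in the form we need.

\begin{lemma}\label{mather}
Let $A\in\G$.
\begin{itemize}
\item[(a)] The support of every maximizing measure lies in $X_A$.
\item[(b)] A trajectory over $\omega\in X_A$ is unique up to the change $(x_n,\ell_n)\mapsto(e^{it}x_n,e^{-it}\ell_n)$, and $P_A(\omega)=x_0\otimes\ell_0$ is a dominating projection over $X_A$.
\item[(c)] $|\tr P_A(\omega)P_A(\omega')|\le1$ for all $\omega,\omega'\in X_A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho(A)=1$ and $\theta=\max_i|\det A_i|<1$.

(a) If $\mu$ is maximizing, the non-positive continuous function $\log\nu(A_\omega[-n,n))$ has a non-negative integral. So it vanishes on $\supp\mu$. For $\omega\in\supp\mu$ choose $x_{-n}$ and $\ell_n$ of norm one with $\ell_n(A_\omega[-n,n)x_{-n})=1$. They generate a finite trajectory on $[-n,n]$, and a diagonal limit of these is a trajectory.

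(b) For two trajectories over $\omega$ we have $|[x_0,x_0']|\le\theta^n|[x_{-n},x'_{-n}]|\to0$. Hence $x_0$ and $x_0'$ are proportional. So are $\ell_0$ and $\ell_0'$, by the same argument for positive times. Thus $P_A$ is well defined. Its graph is compact, so it is continuous. If $y\in\ker\ell_0$, then $y_n=A_\omega[0,n)y\in\ker\ell_n$, whence $|y_n|\le C|[x_n,y_n]|\le C\theta^n|[x_0,y]|$. This gives (\ref{domin}).

(c) The trace equals $\ell_0(x_0')\ell_0'(x_0)$.
\end{proof}

For a measure $\mu$ on $X_A$ put
\[
J_i(\mu)=\int_{\{\omega_0=i\}}P_A(\omega)\,d\mu .
\]

\begin{lemma}\label{pert}
Let $\mu$ be maximizing for $A\in\G$. There is a ball $U\subset\G$ centred at $A$ such that each $B\in U$ has a dominating projection $P_B$ over $\supp\mu$, and $P_B(\omega)$ is uniformly bounded and holomorphic in $B$. The function $\lambda(\cdot,\mu)$ is pluriharmonic in $U$, and for all matrices $H_i$
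\begin{equation}\label{grad}
\frac d{dt}\Big|_{t=0}\lambda\big((A_i(I+tH_i))_i,\mu\big)=\re\sum_i\tr H_iJ_i(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(A)=1$, $P=P_A$ and $Q=I-P$. Consider the Banach space of continuous matrix functions $G=QGP$ on $\supp\mu$. The ranges of $P+G$ form a $B$-invariant field of lines exactly when
\[
(Q-G)(\sigma\omega)\,B_{\omega_0}\,(P+G)(\omega)=0 .
\]
The left side is polynomial in $(B,G)$, with values in the space of continuous functions $Y$ satisfying $Y(\omega)=Q(\sigma\omega)Y(\omega)P(\omega)$. Its derivative in $G$ at $(A,0)$ sends $G$ to $(LG-G)(\sigma\omega)A_{\omega_0}$, where $(LG)(\sigma\omega)=A_{\omega_0}G(\omega)A_{\omega_0}^{-1}$. By (\ref{domin}) the spectral radius of $L$ is less than one, so this derivative is invertible. The implicit function theorem gives a holomorphic solution $G_B$. The kernels are continued in the same way, with $G=PGQ$ and $L^{-1}$ in place of $L$. This defines $P_B$. Inequality (\ref{domin}) persists near $A$, because it suffices to compare the expansions of the two invariant lines for one large $n$.

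The matrix $B_{\omega_0}$ maps $x_0+G_B(\omega)x_0$ to $a_B(\omega)(x_1+G_B(\sigma\omega)x_1)$, where
\[
a_B(\omega)=\ell_1\big(B_{\omega_0}(x_0+G_B(\omega)x_0)\big).
\]
This function is holomorphic in $B$ and equals $1$ at $A$. Therefore $\lambda(B,\mu)=\int\log|a_B|\,d\mu$ is pluriharmonic near $A$. As $\ell_1A_{\omega_0}G_B(\omega)=\ell_0G_B(\omega)=0$, the derivative of $a_B(\omega)$ in the direction considered is $\ell_0(H_{\omega_0}x_0)$. This proves (\ref{grad}).
\end{proof}

If $\mu$ is also maximizing for some $B\in U$, then by uniqueness the two meanings of $P_B$ agree on $\supp\mu$.

We shall use the following compactness theorem \cite[Theorems 3.2.12 and 3.2.13]{Hor}. Suppose that a sequence of subharmonic functions in a plane domain is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function, and along this subsequence the gradients also converge in $L^1_{\rm loc}$.

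\begin{lemma}\label{energy}
Let $u$ and $\gamma$ be non-negative subharmonic functions on $\C$. Suppose that $u(z)\in\{0,\gamma(z)\}$ for almost all $z$, and that $u=\gamma$ almost everywhere outside a bounded set. Then $u=\gamma$.
\end{lemma}

\begin{proof}
Both functions are subharmonic and locally bounded, so they belong to $W^{1,2}_{\rm loc}$. The function $v=\gamma-u$ is non-negative and has compact support. The gradient of a Sobolev function vanishes almost everywhere on its zero set, so $uv=0$ implies $\nabla u\cdot\nabla v=0$ almost everywhere. Hence
\[
\int|\nabla v|^2=\int\nabla v\cdot\nabla\gamma\le0,
\]
where the inequality follows from $\Delta\gamma\ge0$ after mollifying $v$. Thus $v=0$ almost everywhere, and subharmonic functions that agree almost everywhere are equal.
\end{proof}

\begin{lemma}\label{rot}
Let $h_j$ be uniformly bounded holomorphic functions in a disc $D$, and let $n_j\to\infty$. Suppose that $n_j^{-1}\log|h_j|$ converges almost everywhere to a non-constant harmonic function $u$. Then the set $Z=\{z\in D:\re h_j(z)\ge0\text{ for all }j\}$ is null.
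\end{lemma}

\begin{proof}
Put $u_j=n_j^{-1}\log|h_j|$ and $\partial=\partial/\partial z$. By the compactness theorem, $\partial u_j\to\partial u$ in $L^1_{\rm loc}$. Write $h_j/|h_j|=e^{i\vartheta_j}$ and fix an integer $m\ge1$. Off the isolated zeros of $h_j$ we have $\partial e^{im\vartheta_j}=mn_je^{im\vartheta_j}\partial u_j$. This also holds in the sense of distributions, since $e^{im\vartheta_j}$ is bounded and the right side is locally integrable. So for a test function $\varphi$
\[
\int\varphi\,e^{im\vartheta_j}\,\partial u=-\frac1{mn_j}\int e^{im\vartheta_j}\,\partial\varphi+o(1)\longrightarrow0 .
\]
The holomorphic function $\partial u$ has isolated zeros, so the functions $\varphi\,\partial u$ are dense in $L^1(D)$. Consequently $\int_Ze^{im\vartheta_j}\to0$.

On $Z$ we have $\cos\vartheta_j\ge\cos^2\vartheta_j=\frac12+\frac12\cos2\vartheta_j$. Integrating over $Z$ and passing to the limit gives $0\ge\frac12\mes Z$.
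\end{proof}

\section{Absence of critical points}

By (\ref{grad}), the exponent $\lambda(\cdot,\mu)$ is stationary at $A$ among tuples with the same determinants if and only if all $J_i(\mu)$ are scalar. We show that this never happens. Geometrically, a scalar $J_i(\mu)$ would give a decomposition of the identity, as in John's theorem on maximal ellipsoids, by contact pairs of the unit ball and its image under $A_i$.

\subsection{The inertia metric.}
Let $\nu$ be any norm on $\C^2$. Throughout this section $c=\sqrt{5/2}$. Part (a) of the next lemma is a complex version of the familiar bounds for the radii of an isotropic convex body (cf.\ \cite{KLS}).

\begin{lemma}\label{inertia}
There are linear coordinates in $\C^2$ in which the following holds.
\begin{itemize}
\item[(a)] If $\nu(x)\le1$ and $\nu^*(\ell)\le1$, then $|x|^2\le c$ and $|\ell|^2\le c$.
\item[(b)] If $T$ is invertible and $\nu(T)\le1$, then its singular values $s_1\ge s_2$ satisfy $s_1^2s_2\le1$.
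\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the unit ball of $\nu$. First choose coordinates in which $|\ell|^2$ is the mean value of $|\ell(p)|^2$ over $p\in K$, for every functional $\ell$.

Let $\nu^*(\ell)=1$. The area $f(r)$ of the section $K\cap\{\ell=re^{it}\}$ does not depend on $t$, and
\[
|\ell|^2=\int_0^1r^3f(r)\,dr\Big/\int_0^1rf(r)\,dr .
\]
By the Brunn--Minkowski inequality, $\sqrt f$ is concave on $[-1,1]$; it is also even. Hence on $[0,1)$ the function $f(r)$ is non-increasing and $f(r)/(1-r)^2$ is non-decreasing. By Chebyshev's integral inequality, the displayed ratio lies between its values for $f=(1-r)^2$ and for $f=1$. These are $1/5$ and $1/2$. Thus
\[
2|\ell|^2\le\nu^*(\ell)^2\le5|\ell|^2\qquad\text{for all }\ell .
\]
So $|\ell|^2\le1/2$ on the dual ball and, by duality, $|x|^2\le5$ on $K$.

If $TK\subset K$, then $\int_{TK}|\ell(p)|^2dp\le\int_K|\ell(p)|^2dp$. This says that $|\det T|^2|\ell T|^2\le|\ell|^2$ for all $\ell$, which is (b). Finally, multiply the Euclidean norm on $\C^2$ by $10^{-1/4}$. This gives (a) and does not change singular values.
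\end{proof}

In these coordinates put $F(x,\ell)=|\ell|^2-|x|^2$.

\begin{lemma}\label{drift}
Let $T$ be invertible, $\nu(T)\le1$ and $|\det T|<1$. Let $(x,\ell)$ be a random pair such that $\ell(x)=1$, the vectors $x$, $Tx$ lie in the unit ball of $\nu$, and the functionals $\ell$, $\ell T^{-1}$ lie in the dual ball. If $\E(x\otimes\ell)=I/2$, then
\[
\E F(Tx,\ell T^{-1})>\E F(x,\ell).
\]
\end{lemma}

\begin{proof}
Let $\xi_j$ and $\eta_j$ be the coordinates of $x$ and $\ell$ in an orthonormal basis in which $T^*T=\operatorname{diag}(s_1^2,s_2^2)$, $s_1\ge s_2$. Put
\[
\alpha_j=s_j|\xi_j|^2,\qquad\beta_j=s_j^{-1}|\eta_j|^2,\qquad m_j=\E(\alpha_j+\beta_j).
\]
Then
\begin{equation}\label{dF}
\E F(Tx,\ell T^{-1})-\E F(x,\ell)=(s_1^{-1}-s_1)m_1+(s_2^{-1}-s_2)m_2 .
\end{equation}

We claim that $m_1<2m_2$. Let $\zeta=\xi_2\eta_2$, so that $\xi_1\eta_1=1-\zeta$ and $\E\zeta=1/2$. Since $\alpha_2\beta_2=|\zeta|^2$, we have
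\[
m_2\ge2\E|\zeta|\ge1 .
\]
By Lemma \ref{inertia}(a), $2|\zeta|-1\le|\zeta|+|1-\zeta|\le|x||\ell|\le c$. Therefore
\[
\E|1-\zeta|^2=\E|\zeta|^2\le\frac{c+1}2\,\E|\zeta|\le\frac{c+1}4\,m_2 .
\]
Also $\alpha_1\le|x||Tx|\le c$, and similarly $\beta_1\le c$. The inequality $(c-\alpha_1)(c-\beta_1)\ge0$ gives $\alpha_1+\beta_1\le c+|1-\zeta|^2/c$. Hence
\[
m_1\le c+\frac{c+1}{4c}\,m_2\le\Big(c+\frac{c+1}{4c}\Big)m_2=\Big(\frac{11c}{10}+\frac14\Big)m_2<2m_2,
\]
because $c^2=5/2<(35/22)^2$.

Since $s_1s_2<1$, we have $s_2<1$. So (\ref{dF}) is positive if $s_1\le1$. If $s_1>1$, Lemma \ref{inertia}(b) gives
\[
s_2^{-1}-s_2\ge s_1^2-s_1^{-2}\ge2(s_1-s_1^{-1}),
\]
and (\ref{dF}) is at least $(s_1-s_1^{-1})(2m_2-m_1)>0$.
\end{proof}

\subsection{The gradient of a maximal exponent.}

\begin{theorem}\label{crit}
Let $A\in\G$ and let $\mu$ be a measure on $X_A$. Then at least one of the matrices $J_i(\mu)$ is not scalar.
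\end{theorem}

\begin{proof}
Let $\rho(A)=1$ and suppose that all $J_i(\mu)$ are scalar. Since $\tr P_A=1$, the conditional expectation of $x_0\otimes\ell_0$ given $\omega_0=i$ is $I/2$ for every letter $i$ of positive probability. By (\ref{traj}), Lemma \ref{drift} applies to this conditional distribution with $T=A_i$. The choice of phases is irrelevant here, and $\Phi(\omega)=F(x_0,\ell_0)$ is a continuous function on $X_A$. Summing over $i$ gives $\int\Phi\circ\sigma\,d\mu>\int\Phi\,d\mu$, which contradicts the invariance of $\mu$.
\end{proof}

The following consequence is not needed later.

\begin{corollary}
Every local minimum of $\rho$ on $SL_2(\C)^k$ has the value $1$.
\end{corollary}

\begin{proof}
Let $\rho(A)>1$. If the matrices are simultaneously triangular, $\rho(A)$ is the largest modulus of a diagonal entry and can obviously be decreased. So let $A\in\G$, and pass to $A/\rho(A)$.

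As $\mu$ runs over the measures on $X_A$, the traceless parts of $(J_i(\mu))_i$ form a compact convex set. It does not contain zero. Hence there are traceless $H_i$ with $\re\sum_i\tr H_iJ_i(\mu)<0$ for all these $\mu$. Then for some $N$
\[
\sum_{n=0}^{N-1}\re\ell_n(H_{\omega_n}x_n)<0
\]
for all finite trajectories on $[0,N]$. Otherwise, averaging the shifts of longer and longer offending trajectories would produce a measure on $X_A$ violating the previous inequality.

Put $B_i(t)=A_ie^{tH_i}$. The function $\max_{|w|=N}\nu(B_w(t))$ is the maximum of $\re\ell(B_w(t)x)$ over a compact set of triples $(w,x,\ell)$. At $t=0$ it equals $1$, and the maximizers correspond to the finite trajectories. Its right derivative at $0$ is therefore the largest of the displayed sums, which is negative. So $\rho(B(t))<1$ for small $t>0$, while the determinants are unchanged.
\end{proof}

\section{Products along a complex line}

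\subsection{Admissible lines.}
For $p\in\C^2$ let $N_p$ be the nilpotent matrix $y\mapsto[p,y]p$. Such matrices span the space of traceless matrices. Given vectors $\mathbf p=(p_1,\dots,p_k)$ and a tuple $B$ of invertible matrices, consider the line
\[
B(z)=\big(B_i(I+zN_{p_i})\big)_i,\qquad z\in\C .
\]
The determinants are constant along it. We call $\mathbf p$ \textit{admissible} for $B$ if the $2k$ vectors $p_i$, $B_ip_i$ are pairwise linearly independent.

In this section $B$ and an admissible $\mathbf p$ are fixed. Put
\[
S_i(z)=(\det B_i)^{-1/2}B_i(I+zN_{p_i}),\qquad S_{-i}(z)=S_i(z)^{-1}.
\]
These are polynomials of degree one with values in $SL_2(\C)$. We often omit $z$. A word in the letters $S_\alpha$ is \textit{reduced} if $S_\alpha$ and $S_{-\alpha}$ are never adjacent in it.

\begin{lemma}\label{ping}
There are $R,\kappa>0$ with the following property. If $|z|\ge R$ and $W'$, $W''$ are non-empty words whose concatenation is reduced, then $\|W'W''\|\ge\kappa\|W'\|\|W''\|$.
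\end{lemma}

\begin{proof}
As $z\to\infty$, the matrix $S_\alpha(z)/z$ tends to a rank one matrix with range $L_\alpha$ and kernel $L_{-\alpha}$, where $L_i=\C B_ip_i$ and $L_{-i}=\C p_i$. Choose disjoint closed neighbourhoods $D_\alpha$ of the points $L_\alpha$ of the projective line, and a unit vector $e$ whose direction is outside all of them. For large $|z|$, the matrix $S_\alpha(z)$ sends every vector with direction outside $D_{-\alpha}$ to a vector that is at least as long and has direction in $D_\alpha$.

Let $W=S_{\alpha_n}\cdots S_{\alpha_1}$ be reduced. Let $y$ be either $e$ or a unit vector with direction in some $D_\beta$, $\beta\ne-\alpha_1$. Then $|Wy|\ge1$, and the direction of $Wy$ is in $D_{\alpha_n}$. Applying this to $W^{-1}$ and $e$, we find a unit vector $s$ with direction in $D_{-\alpha_1}$ and $|Ws|\le1$. The angle between $s$ and $y$ is bounded below, so $\|W\|\le C|Wy|$. It remains to use this inequality first for $W''$ and $e$, and then for $W'$ and $W''e/|W''e|$.
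\end{proof}

\subsection{Pairs of regular sequences.}
Fix a non-periodic ergodic measure $\mu$ and put
\[
\gamma(z)=\lambda\big((S_1(z),\dots,S_k(z)),\mu\big).
\]
This function is non-negative and differs from $\lambda(B(z),\mu)$ by a constant. It is subharmonic, being the decreasing limit of $2^{-j}\int\log\|S_\omega[0,2^j)\|\,d\mu$. Define
\[
\delta_N(\omega,z)=\frac1N\max_{-N\le m\le n\le N}\Big|\log\|S_\omega[m,n)(z)\|-(n-m)\gamma(z)\Big| .
\]

\begin{lemma}\label{pairs}
There are $\omega^j,\tilde\omega^j\in\supp\mu$ and positive integers $a_j,b_j$ with $n_j=a_j+b_j\to\infty$ such that
\begin{itemize}
\item[(i)] $\omega^j$ and $\tilde\omega^j$ agree at the places $-a_j,\dots,b_j-1$, and differ both at $-a_j-1$ and at $b_j$;
\item[(ii)] $\delta_{2n_j}(\omega^j,z)+\delta_{2n_j}(\tilde\omega^j,z)\to0$ for almost every $z\in\C$.
\end{itemize}
\end{lemma}

\begin{proof}
We first check that, for fixed $z$, $\delta_N(\omega,z)\to0$ for almost every $\omega$. Put $S^{(n)}=S_\omega[0,n)$ for $n\ge0$ and $S^{(n)}=S_\omega[n,0)^{-1}$ for $n<0$, so that $S_\omega[m,n)=S^{(n)}(S^{(m)})^{-1}$. If $\gamma(z)=0$, then $\log\|S^{(n)}\|=o(|n|)$ almost surely, which is enough. If $\gamma(z)>0$, the Oseledets theorem gives a basis $e^+,e^-$ with
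\[
\log|S^{(n)}e^\pm|=\pm n\gamma(z)+o(|n|),\qquad |n|\to\infty .
\]
As $\det S^{(m)}=1$, the angle between $S^{(m)}e^+$ and $S^{(m)}e^-$ is $e^{o(|m|)}$. Computing $S_\omega[m,n)$ in this basis gives the claim.

We have $\delta_N\le C\log(2+|z|)$. By Fubini's theorem and dominated convergence,
\[
\int_{\C}\delta_N(\omega,z)e^{-|z|^2}\,d\mes(z)\longrightarrow0
\]
for almost every $\omega$. By Egorov's theorem the convergence is uniform on a set $\Lambda\subset\supp\mu$ of positive measure.

The distribution of $(\omega_n)_{n\ge0}$ has no atoms. Indeed, an atom would be a periodic sequence by Poincar\'e recurrence, and then $\mu$ would be periodic by Birkhoff's theorem. The same holds for $(\omega_n)_{n<0}$. So $\mu\times\mu$-almost all pairs of sequences differ on both sides of the origin. For each $j$, some cylinder over $[-j,j]$ meets $\Lambda$ in a set of positive measure. Choose such a pair in this set, and define $a_j,b_j$ by (i). Then (ii) holds after passing to a subsequence.
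\end{proof}

\subsection{Separation of the continuations.}
We now show that the two sequences move apart at the full rate after the end of their common block. Put either
\begin{equation}\label{W}
W_j(m)=S_{\omega^j}[b_j,b_j+m)\qquad\text{or}\qquad W_j(m)=S_{\omega^j}[-a_j-m,-a_j)^{-1},
\end{equation}
and define $\tilde W_j(m)$ by the same formula with $\tilde\omega^j$. The proof below was suggested by Gonchar's uniqueness theorems for rapidly convergent sequences of rational functions \cite{Gon}.

\begin{proposition}\label{sep}
After passing to a subsequence, for both choices in \emph{(\ref{W})},
\[
\frac1{n_j}\log\|W_j(n_j)\tilde W_j(n_j)^{-1}\|\longrightarrow2\gamma(z)\qquad\text{for almost every }z\in\C .
\]
\end{proposition}

\begin{proof}
The argument is the same for the two choices. The function $d(V,W)=\log\|VW^{-1}\|$ on $SL_2(\C)$ is half the distance between the corresponding points of hyperbolic $3$-space. So the Gromov product $(V|W)=\frac12\big(d(I,V)+d(I,W)-d(V,W)\big)$ is non-negative and satisfies
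\begin{equation}\label{hyp}
(V|W)\ge\min\{(V|Y),(Y|W)\}-C
\end{equation}
with an absolute constant $C$.

For an integer $q\ge1$ put $m_j=\lfloor n_j/q\rfloor$. The functions
\[
\frac q{2n_j}\,d\big(W_j(m_j),\tilde W_j(m_j)\big)
\]
are subharmonic in $z$, non-negative and locally uniformly bounded. Passing to a subsequence, we may assume that for each $q$ they converge almost everywhere to a subharmonic function $u_q\ge0$. We must prove that $u_1=\gamma$.

By Lemma \ref{pairs}(ii), for almost every $z$,
\[
\frac1{n_j}\big(W_j(m_j)\,|\,W_j(n_j)\big)\to\frac\gamma q,\qquad
\frac1{n_j}\big(W_j(m_j)\,|\,\tilde W_j(m_j)\big)\to g_q:=\frac{\gamma-u_q}q ,
\]
and the first relation also holds for $\tilde W_j$. Note that $0\le g_q\le\gamma/q$. Consider the four points $W_j(m_j)$, $W_j(n_j)$, $\tilde W_j(n_j)$, $\tilde W_j(m_j)$ in this cyclic order. By (\ref{hyp}), the product of two neighbours is at least the minimum of the other three such products, minus $2C$. In the limit,
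\[
g_q\ge\min\{\gamma/q,g_1\},\qquad g_1\ge\min\{\gamma/q,g_q\}=g_q .
\]
Thus $g_q=\min\{\gamma/q,g_1\}$, that is,
\[
u_q=\max\{\gamma-qg_1,0\}\qquad\text{almost everywhere}.
\]
Hence the functions $u_q$ decrease to a subharmonic function $u\ge0$. Almost everywhere, $u$ equals $\gamma$ where $g_1=0$ and equals $0$ where $g_1>0$.

By Lemma \ref{pairs}(i), the word $W_j(n_j)\tilde W_j(n_j)^{-1}$ is reduced. So Lemma \ref{ping} shows that $g_1=0$ almost everywhere in $\{|z|\ge R\}$. Lemma \ref{energy} now gives $u=\gamma$. Since $u\le u_1\le\gamma$, the proof is complete.
\end{proof}

\section{Instability of non-periodic measures}

To pass from Proposition \ref{sep} to invariant directions we need an elementary estimate.

\begin{lemma}\label{angle}
Let $W,\tilde W\in SL_2(\C)$, and let $s,\tilde s$ be unit vectors with $|Ws|\le C/\|W\|$ and $|\tilde W\tilde s|\le C/\|\tilde W\|$. Then
\[
\|W\tilde W^{-1}\|\le\|W\|\|\tilde W\|\,|[s,\tilde s]|+C\Big(\frac{\|W\|}{\|\tilde W\|}+\frac{\|\tilde W\|}{\|W\|}\Big).
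\]
\end{lemma}

\begin{proof}
For a unit vector $y$ write $\tilde W^{-1}y=t\tilde s+r$ with $r\perp\tilde s$. Then $|t|\le\|\tilde W\|$ and $|r|=|[\tilde s,\tilde W^{-1}y]|=|[\tilde W\tilde s,y]|\le C/\|\tilde W\|$. Now apply $W$ and use $|W\tilde s|\le|Ws|+\|W\|\,|[s,\tilde s]|$.
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ be a non-periodic ergodic measure on $\Sigma$. Then the set $E_\mu$ of tuples in $M_2(\C)^k$ for which $\mu$ is maximizing has Lebesgue measure zero.
\end{theorem}

\begin{proof}
The set $E_\mu$ is Borel. Suppose that it has positive measure. Then there is $A\in E_\mu\cap\G$ such that no $A_i$ is scalar and every neighbourhood of $A$ meets $E_\mu$ in a set of positive measure. Let $U$ be the ball from Lemma \ref{pert}.

We first choose a line. By Theorem \ref{crit}, the polynomial $\mathbf p\mapsto\sum_i\tr N_{p_i}J_i(\mu)$ is not identically zero. Since the $A_i$ are invertible and not scalar, admissibility for $A$ is the non-vanishing of finitely many other non-zero polynomials. Fix a point $\mathbf p$ at which none of these polynomials vanishes. By (\ref{grad}), the function $z\mapsto\lambda(A(z),\mu)$ has a non-zero differential at $0$. Hence there are an open neighbourhood $U'$ of $A$ and a disc $D$ centred at $0$ such that for every $B\in U'$ the system $\mathbf p$ is admissible, $B(z)\in U$ for $z\in D$, and $\lambda(B(z),\mu)$ is not constant in $D$.

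For fixed $z$ the linear map $B\mapsto B(z)$ preserves volume, and for small $z$ it takes $U'$ onto a neighbourhood of $A$. By Fubini's theorem there is $B\in U'$ for which the set
\[
Z=\{z\in D:B(z)\in E_\mu\}
\]
has positive area. We apply Section 4 to this line. The function $\gamma$ is harmonic, non-negative and non-constant in $D$. In particular it is positive there.

Take the sequences from Lemma \ref{pairs} and Proposition \ref{sep}, and put
\[
h_j(z)=1-\tr P_{B(z)}(\omega^j)P_{B(z)}(\tilde\omega^j),\qquad z\in D .
\]
These functions are holomorphic and uniformly bounded. By Lemma \ref{mather}(c), applied to $B(z)$, we have $\re h_j\ge0$ on $Z$. In view of Lemma \ref{rot}, we shall reach a contradiction if we show that
\begin{equation}\label{rate}
\frac1{n_j}\log|h_j(z)|\longrightarrow-2\gamma(z)\qquad\text{for almost every }z\in D .
\end{equation}

Fix $z\in D$ at which the conclusions of Lemma \ref{pairs}(ii) and Proposition \ref{sep} hold. We drop the index $j$, and write $\asymp$ for equality up to factors bounded above and below independently of $j$. Let $x_m$ and $y_m$ be Euclidean unit vectors in the range and the kernel of $P_{B(z)}(\sigma^m\omega)$, and define $\tilde x_m$, $\tilde y_m$ similarly. The projections are bounded, so $|[x_m,y_m]|\asymp1$. For $W=S_\omega[m,m')$, domination and $\det W=1$ give
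\begin{equation}\label{exp}
|Wx_m|\asymp\|W\|,\qquad|Wy_m|\asymp\|W\|^{-1},\qquad|W^{-1}x_{m'}|\asymp\|W\|^{-1}.
\end{equation}
The same is true for $\tilde\omega$. By the Pl\"ucker identity,
\[
h=1-\frac{[\tilde x_0,y_0][x_0,\tilde y_0]}{[x_0,y_0][\tilde x_0,\tilde y_0]}=\frac{[x_0,\tilde x_0][y_0,\tilde y_0]}{[x_0,y_0][\tilde x_0,\tilde y_0]} .
\]
Transport the two determinants in the last numerator to the ends of the common block. By (\ref{exp}),
\begin{equation}\label{size}
|h|\asymp\frac{|[x_{-a},\tilde x_{-a}]|\;|[y_b,\tilde y_b]|}{\|S_\omega[-a,0)\|^2\,\|S_\omega[0,b)\|^2}.
\end{equation}
The denominator is $e^{2n\gamma+o(n)}$ by Lemma \ref{pairs}(ii).

It remains to bound the numerator from below. Take the first choice in (\ref{W}). By (\ref{exp}), Lemma \ref{angle} applies to $W(n)$ and $\tilde W(n)$ with $s=y_b$, $\tilde s=\tilde y_b$. Both matrices have norm $e^{n\gamma+o(n)}$, so Proposition \ref{sep} gives
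\[
e^{2n\gamma+o(n)}\le e^{2n\gamma+o(n)}\,|[y_b,\tilde y_b]|+e^{o(n)} .
\]
As $\gamma(z)>0$ and the determinant is at most one, $|[y_b,\tilde y_b]|=e^{o(n)}$. The second choice in (\ref{W}), with $s=x_{-a}$ and $\tilde s=\tilde x_{-a}$, gives $|[x_{-a},\tilde x_{-a}]|=e^{o(n)}$ in the same way. Now (\ref{rate}) follows from (\ref{size}).
\end{proof}

The conclusion extends at once to countable families of measures. For example, for almost every tuple no aperiodic primitive substitution shift carries a maximizing measure.

\section{The role of pluriharmonicity in the finiteness problem}

By the preceding results, the finiteness property can be recognized from the function $\rho$.

\begin{theorem}\label{ph}
Let $f$ be pluriharmonic in an open set $V\subset\M$, and let $Z=\{B\in V:\log\rho(B)=f(B)\}$. For every Lebesgue density point $A\in Z\cap\G$ of $Z$ there is a word $w$ such that $f(B)=|w|^{-1}\log\rho(B_w)$ for all $B$ near $A$. In particular, almost every tuple in $Z$ has the finiteness property.
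\end{theorem}

\begin{proof}
Let $\mu$ be an ergodic maximizing measure for $A$. By Lemma \ref{pert}, the function $g=\lambda(\cdot,\mu)-f$ is pluriharmonic in a ball $U$ centred at $A$. It vanishes at $A$ and is non-positive on $Z\cap U$.

Suppose that $g\not\equiv0$. The lowest non-zero homogeneous term of its Taylor series at $A$ is a harmonic polynomial of positive degree. It has mean zero on spheres, so it is positive on an open cone. Then $\{g>0\}$ has positive lower density at $A$, which is impossible.

Thus $g\equiv0$, and $\mu$ is maximizing on the set $Z\cap U$ of positive measure. By Theorem \ref{main}, $\mu$ is periodic. If $w$ is its period, then $\lambda(B,\mu)=|w|^{-1}\log\rho(B_w)$.
\end{proof}

\begin{corollary}\label{dom}
If $\log\rho$ is pluriharmonic in a domain $V\subset\M$, then \emph{(\ref{one})} holds for some word $w$. For $V\subset\G$ the converse is also true.
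\end{corollary}

\begin{proof}
Take $w$ from Theorem \ref{ph} at any point of $V\cap\G$. The function $|w|^{-1}\log\rho(B_w)-\log\rho(B)$ is plurisubharmonic and non-positive in $V$, and it takes the value $0$. By the maximum principle it vanishes identically.

Conversely, let (\ref{one}) hold in $V\subset\G$. Then $|\det B_w|<\rho(B_w)^2$ in $V$. So the leading eigenvalue of $B_w$ is strictly dominant and depends holomorphically on $B$.
\end{proof}

Thus, inside $\G$, the complement of $\supp dd^c\log\rho$ consists exactly of the tuples that have an optimal word which stays optimal under all small perturbations.

\begin{corollary}\label{equiv}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] almost every tuple in $\M$ has the finiteness property;
\item[(ii)] some countable family of measures contains a maximizing measure for almost every tuple;
\item[(iii)] there are countably many pluriharmonic functions, defined on open subsets of $\M$, such that $\log\rho$ coincides with one of them at almost every point.
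\end{itemize}
\end{corollary}

\begin{proof}
(i)$\Longrightarrow$(ii) Take the periodic measures.

(ii)$\Longrightarrow$(iii) For each $\mu$ in the family, cover $E_\mu\cap\G$ by countably many balls from Lemma \ref{pert}, and take $\lambda(\cdot,\mu)$ on these balls.

(iii)$\Longrightarrow$(i) This follows from Theorem \ref{ph}.
\end{proof}

In particular, Maesumi's conjecture for complex $2\times2$ matrices would follow if the support of $dd^c\log\rho$ had measure zero. We do not know whether it does, nor whether Theorem \ref{main} holds for matrices of larger size.

\begin{thebibliography}{99}

\bibitem{Bar} N. E. Barabanov, \textit{On the Lyapunov exponent of discrete inclusions, I--III}, Automat. Remote Control \textbf{49} (1988).

\bibitem{BW} M. A. Berger, Y. Wang, \textit{Bounded semigroups of matrices}, Linear Algebra Appl. \textbf{166} (1992), 21--27.

\bibitem{BL} J. Bochi, P. Laskawiec, \textit{Spectrum maximizing products are not generically unique}, arXiv:2301.12574.

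\bibitem{BR} J. Bochi, M. Rams, \textit{The entropy of Lyapunov-optimizing measures of some matrix cocycles}, J. Mod. Dyn. \textbf{10} (2016), 255--286.

\bibitem{BM} T. Bousch, J. Mairesse, \textit{Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture}, J. Amer. Math. Soc. \textbf{15} (2002), 77--111.

\bibitem{Con} G. Contreras, \textit{Ground states are generically a periodic orbit}, Invent. Math. \textbf{205} (2016), 383--412.

\bibitem{DeM} L. DeMarco, \textit{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. \textbf{326} (2003), 43--73.

\bibitem{DD} B. Deroin, R. Dujardin, \textit{Random walks, Kleinian groups, and bifurcation currents}, Invent. Math. \textbf{190} (2012), 57--118.

\bibitem{Els} L. Elsner, \textit{The generalized spectral-radius theorem: an analytic-geometric proof}, Linear Algebra Appl. \textbf{220} (1995), 151--159.

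\bibitem{Gao} R. Gao, \textit{Lyapunov maximizing measures for balanced pairs of matrices}, arXiv:2512.07340.

\bibitem{Gon} A. A. Gonchar, \textit{A local condition for the single-valuedness of analytic functions}, Mat. Sb. \textbf{89} (1972), 148--164.

\bibitem{HKL} Z. Hao, I. Koval, Z. Li, \textit{Prevalence of the periodicity of maximizing measures}, arXiv:2611.34744.

\bibitem{HMST} K. G. Hare, I. D. Morris, N. Sidorov, J. Theys, \textit{An explicit counterexample to the Lagarias--Wang finiteness conjecture}, Adv. Math. \textbf{226} (2011), 4667--4701.

\bibitem{Hor} L. H\"ormander, \textit{Notions of convexity}, Birkh\"auser, Boston, 1994.

\bibitem{KLS} R. Kannan, L. Lov\'asz, M. Simonovits, \textit{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995), 541--559.

\bibitem{LW} J. C. Lagarias, Y. Wang, \textit{The finiteness conjecture for the generalized spectral radius of a set of matrices}, Linear Algebra Appl. \textbf{214} (1995), 17--42.

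\bibitem{Las} P. Laskawiec, \textit{Partial classification of spectrum maximizing products for pairs of $2\times2$ matrices}, arXiv:2406.16680.

\bibitem{Mae} M. Maesumi, \textit{Optimal norms and the computation of joint spectral radius of matrices}, Linear Algebra Appl. \textbf{428} (2008), 2324--2338.

\bibitem{MorBW} I. D. Morris, \textit{The generalised Berger--Wang formula and the spectral radius of linear cocycles}, J. Funct. Anal. \textbf{262} (2012), 811--824.

\bibitem{Mor} I. D. Morris, \textit{Mather sets for sequences of matrices and applications to the study of joint spectral radii}, Proc. London Math. Soc. (3) \textbf{107} (2013), 121--150.

\bibitem{PS} G. Panti, D. Sclosa, \textit{The finiteness conjecture holds in $(SL_2\Z_{\ge0})^2$}, arXiv:2006.16899.

\bibitem{RS} G.-C. Rota, W. G. Strang, \textit{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.

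\bibitem{Ru} D. Ruelle, \textit{Analyticity properties of the characteristic exponents of random matrix products}, Adv. Math. \textbf{32} (1979), 68--80.

\bibitem{ST} V. S. Shulman, Yu. V. Turovskii, \textit{Joint spectral radius, operator semigroups and a problem of W.~Wojty\'nski}, J. Funct. Anal. \textbf{177} (2000), 383--441.

\bibitem{TS} Yu. V. Turovskii, V. S. Shulman, \textit{Topological radicals, III. Joint spectral radius} (in Russian), arXiv preprint, August 2012.

\end{thebibliography}
\end{document}
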